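\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\title{Sharp thresholds and failure of convergence\\ for a nonlocal bistable equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $u_t=J*u-u+f(u)$ on $\R^d$, where $f$ is bistable, $f'<1$ and
$\int_0^1f>0$. For every even probability kernel $J\in L^1(\R^d)$ and every such
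$f\in C^1$, the transition from extinction to spreading is sharp along each
increasing family of localized data. Hu recently proved this for indicators of
balls, smooth radial nonincreasing kernels and analytic reactions. We also show that
his convergence theorem is false without its hypothesis of analyticity or
nondegeneracy. For $d=1$ we construct a smooth reaction, a smooth symmetric
decreasing kernel and a smooth compactly supported datum whose solution
accumulates on an arc of distinct stationary profiles.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq:main}
 u_t=J*u-u+f(u),\qquad t>0,\quad x\in\R^d,\qquad u(0,\cdot)=u_0,
\end{equation}
with $d\ge1$ and measurable data $0\le u_0\le1$. We say that $u$ \emph{becomes
extinct} if $u(t,\cdot)\to0$ uniformly, and that it \emph{spreads} if
$u(t,\cdot)\to1$ locally uniformly. We write $B_R(x)$ for open balls,
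$B_R=B_R(0)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and
$X=L^2\cap L^\infty$.

Two questions are addressed. Can an increasing family of data contain more than
one member whose solution neither becomes extinct nor spreads? Must such a
solution converge? The answer to both is no.

\subsection{Assumptions on the nonlinearity}

Put $H(s)=s-f(s)$ and $F(s)=\int_0^sf$.
\begin{itemize}[leftmargin=2.6em]
\item[(F1)] $f\in C^1(\R)$ vanishes at $0$, $1$ and some $\vartheta\in(0,1)$, is
negative on $(0,\vartheta)$ and positive on $(\vartheta,1)$, and
$f'(0)<0$, $f'(\vartheta)>0$, $f'(1)<0$.
\item[(F2)] $m:=\min_{[0,1]}H'>0$.
\end{itemize}

\subsection{Assumptions on the kernel}

\begin{itemize}[leftmargin=2.6em]
\item[(KE)] $J\in L^1(\R^d)$ is nonnegative and even, and $\int J=1$.
\item[(KR)] $J$ satisfies (KE), is radial, belongs to
$C^2\cap W^{2,1}\cap L^\infty$, is positive almost everywhere near $0$, and has a
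finite second moment.
\item[(KM)] $J$ satisfies (KR) and is a nonincreasing function of $|x|$.
\end{itemize}
The last two conditions are those of \cite{Hu}. Our positive results use only (KE).

\subsection{Previous results}

For local diffusion, sharp thresholds are due to Zlato\v s \cite{Zl}, Du and Matano
\cite{DuM}, and Pol\'a\v cik \cite{Pol}; see also Muratov and Zhong \cite{MZ} and
Nadin \cite{Na}. On the line, bounded solutions with nonnegative compactly
supported data converge for every locally Lipschitz reaction with $f(0)=0$
\cite{DuM}. See \cite{BJP} for convergence in higher dimensions.

For \eqref{eq:main} with $d=1$, Zhang, Li and Yang \cite{ZLY} state a sharp
threshold for indicators of intervals, with $f\in C^2$ and $J\in C^1$. Their
argument uses the monotonicity of the solution in $|x|$, which within the class
(KR) is equivalent to (KM) by \cite[Lemma~6.3]{Hu}. Quantitative estimates appear
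in \cite{ADK}, and weak dispersal is studied in \cite{BCFF}.

The closest work is that of Hu \cite{Hu}, who assumes (F1)--(F2) and $F(1)>0$.
Under (KR), his Theorem~1.5 gives radii $R_{\rm ext}\le R_{\rm prop}$ such that the
solution with datum $\mathbf1_{B_R}$ becomes extinct exactly for $R<R_{\rm ext}$ and
spreads exactly for $R>R_{\rm prop}$. The radii are shown to coincide when (KM) holds
and $f$ is analytic. Under (KM) and a regularity condition implied by $f\in C^2$, his
Theorem~1.2 states that a solution with compactly supported datum spreads or converges
in $X$. It requires that, at each nonzero decaying stationary state, $f$ be analytic
near the closure of its range or the state be nondegenerate up to translations.
Remarks~6.4, 6.7 and~6.8 of \cite{Hu} raise three questions:
\begin{enumerate}[label=(Q\arabic*),leftmargin=3em]
\item Can $R_{\rm ext}<R_{\rm prop}$ occur under (KR)?
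\item Does convergence hold under (KM) for every $f\in C^2$?
\item Is the nonzero decaying stationary state unique up to translation?
\end{enumerate}

Nonconvergent smooth gradient flows in the plane go back to Palis and de Melo
\cite{PdM}. Pol\'a\v cik and Rybakowski \cite{PR} and Pol\'a\v cik and Simondon
\cite{PS} found nonconvergent solutions of heat equations with a reaction $f(x,u)$
depending on $x$. Park and Pego \cite{PP} found them for a mass-conserving nonlocal
flow without spatial structure. In \eqref{eq:main}, only two functions of one variable
are available for a construction, and (KM) restricts one of them.

\subsection{Known results used in the proofs}

For $v\in L^2$ with $0\le v\le1$, let
\[
 \cE[v]=\frac14\iint J(x-y)(v(x)-v(y))^2\,dx\,dy-\int F(v)\,dx .
\]
This functional is continuous for the $L^2$ norm.

\begin{theoremA}[{\cite[Lemma~2.3 and Section~2.3]{Hu}}]
Assume \textup{(KE)} and \textup{(F1)--(F2)}. Problem \eqref{eq:main} has a unique
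global solution, $0\le u\le1$, and the comparison principle holds. The solution tends
uniformly to $0$ if $\sup u_0<\vartheta$, and to $1$ if $\inf u_0>\vartheta$. If
$u_0\in L^2$, then $u\in C^1([0,\infty);X)$ and
$\frac d{dt}\cE[u]=-\|u_t\|_2^2$, and $u$ does not become extinct when $\cE[u_0]<0$.
\end{theoremA}

\subsection{Main results}

We call a datum \emph{localized} if
\begin{equation}\label{eq:localized}
 \limsup_{|x|\to\infty}u_0(x)<\vartheta .
\end{equation}

\begin{theorem}\label{thm:sharp}
Assume \textup{(KE)}, \textup{(F1)--(F2)} and $F(1)>0$. Let $u$ and $v$ solve
\eqref{eq:main} with data $0\le u_0\le v_0\le1$ that differ on a set of positive
measure, and let $u_0$ be localized. Then $u$ becomes extinct or $v$ spreads.
\end{theorem}

\begin{corollary}\label{cor:families}
Under the same assumptions on $J$ and $f$, let $u_0^\lambda$ be localized data indexed
by an interval. Suppose that they are nondecreasing in $\lambda$ and that no two agree
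almost everywhere.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is at most one $\lambda$ for which the solution neither becomes extinct nor
spreads.
\item Suppose also that $\|u_0^{\lambda'}-u_0^\lambda\|_1\to0$ as $\lambda'\to\lambda$,
and that both behaviors occur. Then there is $\lambda_*$ such that extinction holds
exactly for $\lambda<\lambda_*$ and spreading exactly for $\lambda>\lambda_*$.
\item For the data $\mathbf1_{B_R}$, we have $0<R_{\rm ext}=R_{\rm prop}<\infty$.
\end{enumerate}
\end{corollary}

Part (iii) answers (Q1). The next consequence describes solutions that do not
spread. Its first assertion has a local counterpart for symmetric decreasing data
\cite{MZ}.

\begin{corollary}\label{cor:energy}
Under the same assumptions on $J$ and $f$, let $u_0\in L^2$. If $\cE[u(t,\cdot)]<0$ for
some $t$, then $u$ spreads. If $u$ does not spread, then for all $t_n\to\infty$ and
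$x_n\in\R^d$, a subsequence of $u(t_n,x_n+\cdot)$ converges locally uniformly to a
stationary solution.
\end{corollary}

One cannot replace subsequential convergence by convergence, even under (KM). The
following theorem answers (Q2) and (Q3) in the negative.

\begin{theorem}\label{thm:nonconv}
Let $d=1$. There are $f\in C^\infty(\R)$ satisfying \textup{(F1)--(F2)} and $F(1)>0$,
and $J\in C^\infty(\R)$ satisfying \textup{(KM)}, with $J'<0$ on $(0,\infty)$ and
$|J^{(n)}(x)|\le C_ne^{-|x|}$ for all $n$, such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a two-parameter family of positive even stationary solutions tending to
zero at infinity, no two of which are translates of each other.
\item There is an even $u_0\in C_c^\infty(\R)$, nonincreasing on $[0,\infty)$ and with
$0\le u_0\le1$, such that the limit points of $u(t,\cdot)$ in $X$ as $t\to\infty$ include
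a nontrivial arc of this family. In particular, $u(t,\cdot)$ has no locally uniform limit.
\end{enumerate}
\end{theorem}

As in \cite{Pol}, sharpness comes from a linear instability, detected by comparison
with spatial derivatives. Without (KM) we have no reflection principle and no compactness
of orbits, so we obtain the instability from a Liouville theorem for entire solutions.
For Theorem~\ref{thm:nonconv} we first build stationary states with six thin
transition layers that can slide rigidly. We then perturb $J$ and $f$ so that the layers
oscillate forever.

Section~\ref{sec:basic} contains the basic estimates. Theorem~\ref{thm:sharp} and its
corollaries are proved in Section~\ref{sec:threshold}. Section~\ref{sec:family}
constructs the stationary states, and Section~\ref{sec:nonconv} proves
Theorem~\ref{thm:nonconv}. Section~\ref{sec:remarks} records what remains open.

\section{Basic estimates and compactness}\label{sec:basic}

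In this section and the next, assume (KE), (F1)--(F2) and $F(1)>0$, and put
$M=\max_{[0,1]}H'$. We choose Borel representatives of the data and solve
\eqref{eq:main} in the space of bounded Borel functions with the supremum norm. Thus
the equation holds at every $x$.

\subsection{The linear equation}

The difference of two solutions solves
\begin{equation}\label{eq:linear}
 z_t=J*z-q(t,x)z,\qquad m\le q\le M,
\end{equation}
where $q$ is an average of values of $H'$. Set
$E(s,t,x)=\exp(-\int_s^tq(r,x)\,dr)$. A Borel function $Z$ with values in
$[0,\infty]$ is called a \emph{supersolution} if, for all $s<t$ and all $x$,
\begin{equation}\label{eq:super}
 Z(t,x)\ge E(s,t,x)Z(s,x)+\int_s^tE(r,t,x)\,(J*Z)(r,x)\,dr .
\end{equation}
By Fatou's lemma, if $Z_n$ is a supersolution for $q_n$ and $q_n\to q$ locally
uniformly, then $\liminf Z_n$ is a supersolution for $q$.

\begin{lemma}\label{lem:harnack}
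Bounded solutions of \eqref{eq:linear} satisfy
\begin{equation}\label{eq:upper}
 z(t,\cdot)\le e^{-mt}\sum_{n\ge0}\frac{t^n}{n!}J^{*n}*z_+(0,\cdot).
\end{equation}
For $R>0$ and compact $I\subset(0,\infty)$, there is $c>0$ such that every
supersolution satisfies
\begin{equation}\label{eq:harnack}
 Z(t,x)\ge c\int_{B_R(x)}Z(s,y)\,dy\qquad(t-s\in I).
\end{equation}
\end{lemma}

\begin{proof}
Iterating the integral equation gives \eqref{eq:upper}. Iterating \eqref{eq:super} gives
\[
 Z(t,\cdot)\ge e^{-M(t-s)}\frac{(t-s)^n}{n!}J^{*n}*Z(s,\cdot)\qquad(n\ge0).
\]
Let $J_1=\min\{J,1\}$. Then $J_1*J_1$ is continuous, and by evenness it equals
$\|J_1\|_2^2>0$ at the origin. Hence $J^{*2n}$ has a positive lower bound on $B_R$ for
large $n$.
\end{proof}

\subsection{Entire solutions}

An \emph{entire solution} is a continuous solution $U:\R\times\R^d\to[0,1]$. The first
part of the next lemma follows \cite[Lemmas~2.8 and~2.9]{Hu}.

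\begin{lemma}\label{lem:compact}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $t_n\to\infty$ and $x_n\in\R^d$, a subsequence of $u(t_n+t,x_n+x)$ converges
locally uniformly to an entire solution.
\item Entire solutions are $C^1$ in $x$. They and their spatial gradients form a bounded,
uniformly equicontinuous family. Each directional derivative $\partial_eU$ solves
\eqref{eq:linear} with $q=H'(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increment $z=u(t,x+h)-u(t,x)$ solves $z_t+qz=(J(\cdot+h)-J)*u$, so
\[
 |z|\le e^{-mt}+m^{-1}\|J(\cdot+h)-J\|_1 .
\]
Also $|u_t|\le1$. The Arzel\`a--Ascoli argument and dominated convergence give (i).

For an entire solution, the increment satisfies
\begin{equation}\label{eq:past}
 z(t,x)=\int_{-\infty}^tE(r,t,x)\,(J*z)(r,x)\,dr .
\end{equation}
Split $J=J_1+J_2$ with $J_1\in C_c^\infty$ and $\|J_2\|_1\le m/2$. Then
$m\|z\|_\infty\le|h|\,\|\nabla J_1\|_1+\frac m2\|z\|_\infty$, so $z/|h|$ is bounded
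independently of $U$ and $h$. Consequently $J*z/|h|$ and $q$ are uniformly
equicontinuous in $x$. By \eqref{eq:past} and \eqref{eq:linear}, the quotients $z/|h|$
are uniformly equicontinuous in $(t,x)$. Letting $h\to0$ gives (ii).
\end{proof}

\subsection{A spreading criterion}

The following proof uses the sliding method \cite{BN}.

\begin{lemma}\label{lem:spread}
There are $R>0$ and $b<1$ such that $u$ spreads whenever $u(t_0,\cdot)\ge b$ on some
closed ball of radius $R$.
\end{lemma}

\begin{proof}
We have
$\cE[\mathbf1_{B_R}]=\frac14\int J(z)|B_R\triangle(B_R+z)|\,dz-F(1)|B_R|$.
By dominated convergence this is negative for some large $R$. Solve
$v_t=J*v-H(v)$ on $\overline B_R$, with $v=0$ outside and $v(0,\cdot)=1$ inside. The
solution decreases in time, and so does its energy. Its limit $\phi$ satisfies
$H(\phi)=J*\phi$ on $\overline B_R$ and is therefore continuous there. Since
$\cE[\phi]<0$, we have $b:=\max\phi>\vartheta$.

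Let $V\ge\phi$ be a positive continuous stationary solution. We claim that $V>\phi$ on
$\overline B_R$. Otherwise, take a contact point $x$ of largest modulus. Then
$J*(V-\phi)(x)=0$. For almost every $z$ with $J(z)>0$, both $x+z$ and $x-z$ are thus
contact points, and they lie in $\overline B_R$ because $V>0$. One of them has modulus
larger than $|x|$, a contradiction.

Taking $V=1$ gives $b<1$. Since $\phi$ is a subsolution, the solution of \eqref{eq:main}
with datum $\phi$ increases to a stationary solution $V$. By Lemmas~\ref{lem:harnack}
and~\ref{lem:compact}, $V$ is positive and continuous, and the convergence is locally
uniform. The set of $h$ with $V(\cdot+h)\ge\phi$ is nonempty and closed, and it is open
by the claim. Hence $V\ge b>\vartheta$, so $V\equiv1$ by Theorem~A. Comparison completes
the proof.
\end{proof}

\section{Instability and sharp thresholds}\label{sec:threshold}

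Since $H'(0)>1$, we may fix $a\in(0,\vartheta/2)$ and $\gamma>0$ with $H'\ge1+\gamma$
on $[0,2a]$.

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
Let $U$ be an entire solution, and let $Z$ be a supersolution for $q=H'(U)$ on
$\{t\le0\}$. Suppose that $Z\ge1$ wherever $U>a$, and that $Z(0,0)<\infty$. Then
$U\equiv0$ or $U\equiv1$ on $\{t\le0\}$.
\end{lemma}

\begin{proof}
All times in this proof are nonpositive. Let $\sigma$ be the supremum of $|\nabla U|/Z$
over $\{U>a\}$, with $\sigma=0$ if this set is empty. It is finite by
Lemma~\ref{lem:compact}.

\smallskip\noindent\textit{Step 1. We have $|\nabla U|\le\sigma'Z$ everywhere, for each
$\sigma'>\sigma$.}
Fix a unit vector $e$. Put $y=\partial_eU-\sigma'Z$ and $Y=\sup y_+<\infty$. The function
$y$ satisfies \eqref{eq:super} with the inequality reversed. If $y(t,x)>0$, then
$U(t,x)\le a$. Either $U(\cdot,x)\le2a$ on $(-\infty,t]$, or there is $s<t$ with
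$U(s,x)=2a$ and $U(\cdot,x)\le2a$ on $[s,t]$. In the second case $y(s,x)\le0$. In the
first we let $s\to-\infty$. In both cases
\[
 y(t,x)\le Y\int_{-\infty}^te^{-(1+\gamma)(t-r)}\,dr=\frac Y{1+\gamma}.
\]
Thus $Y=0$.

\smallskip\noindent\textit{Step 2. We have $\sigma=0$.}
Suppose that $\sigma>0$, so that $|\nabla U|\le\sigma Z$. Choose points $(t_n,x_n)$ of
$\{U>a\}$ at which $|\nabla U|/Z\to\sigma$, and move them to the origin. Along a
subsequence, $Z(t_n,x_n)$ converges, and the translates of $U$ converge with their
gradients to an entire solution $\widehat U$. The lower limit $\widehat Z$ of the
translates of $Z$ is a supersolution for $H'(\widehat U)$, and $\widehat Z\ge1$ on
$\{\widehat U>a\}$. Moreover $|\nabla\widehat U|\le\sigma\widehat Z$, and for some unit
vector $e$,
\[
 \partial_e\widehat U(0,0)=\sigma\widehat Z(0,0)\ge\sigma,\qquad\widehat U(0,0)\ge a .
\]
The nonnegative supersolution $\sigma\widehat Z-\partial_e\widehat U$ vanishes at the
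origin. By \eqref{eq:harnack}, it vanishes for almost every $x$ at each negative time. By
continuity, $\partial_e\widehat U\ge0$ everywhere and $\partial_e\widehat U\ge\sigma$ on
$\{\widehat U>a\}$, also at time $0$. Hence $\widehat U(0,re)\ge a+\sigma r$ for all
$r>0$, which is impossible.

\smallskip\noindent\textit{Step 3. Spatially constant solutions.}
By \eqref{eq:harnack}, $Z(s,\cdot)$ is finite almost everywhere for $s<0$. Steps 1 and 2
give $\nabla U=0$, so $U=U(t)$ solves $U'=f(U)$. If $0<U<1$, then $U(t)\to\vartheta$ as
$t\to-\infty$. Thus $Z(s,\cdot)\ge1$ for all sufficiently negative $s$, and iteration of
\eqref{eq:super} gives $Z(0,0)\ge\exp\int_s^0f'(U(r))\,dr$. The right side tends to
infinity as $s\to-\infty$, because $f'(\vartheta)>0$. This contradicts $Z(0,0)<\infty$.
\end{proof}

\subsection{Linear instability of threshold solutions}

\begin{proposition}\label{prop:unstable}
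Let $u_0$ be localized, and suppose that $u$ neither becomes extinct nor spreads. Let $z$
solve \eqref{eq:linear} with $q=H'(u)$ and a bounded nonnegative datum that is not zero
almost everywhere. Then
\[
 \mu(t):=\inf\{z(t,x):u(t,x)\ge a\}\to\infty\qquad(t\to\infty).
\]
\end{proposition}

\begin{proof}
By Theorem~A, $\sup u(t,\cdot)\ge\vartheta$, so $\mu(t)$ is finite. Let $\zeta$ solve
$\zeta'=f(\zeta)$, with $\zeta(0)\in(0,\vartheta)$ larger than the left side of
\eqref{eq:localized}. Then $(u_0-\zeta(0))_+$ has bounded support. By \eqref{eq:upper},
$\limsup_{|x|\to\infty}u(t,x)\le\zeta(t)$, locally uniformly in $t$. Choose $T>0$ with
$\zeta(T)<a$. For $t$ in a compact subset of $[T,\infty)$, the sets
$\{u(t,\cdot)\ge a\}$ lie in one ball. By \eqref{eq:harnack}, $\mu$ has a positive lower
bound on each such subset.

Suppose that $\ell=\liminf\mu<\infty$. We claim that there are $T'$, $t_n\to\infty$ and
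$\mu_n>0$ with
\[
 \mu\ge\mu_n\ \text{ on }[T',t_n],\qquad\mu(t_n)<3\mu_n .
\]
If $\ell>0$, take $\mu_n=\ell/2$ and $T'$ large. If $\ell=0$, take $T'=T$ and
$\mu_n=\inf_{[T,n]}\mu$, and choose $t_n\in[T,n]$ with $\mu(t_n)<3\mu_n$. Then
$t_n\to\infty$, because $\mu_n\to0$.

Choose $x_n$ with $u(t_n,x_n)\ge a$ and $z(t_n,x_n)\le3\mu_n$. Along a subsequence,
$u(t_n+t,x_n+x)$ tends to an entire solution $U$. The function
$Z=\liminf\mu_n^{-1}z(t_n+t,x_n+x)$ satisfies the hypotheses of
Lemma~\ref{lem:liouville}. Since $U(0,0)\ge a$, we obtain $U(0,\cdot)\equiv1$. Then $u$
spreads by Lemma~\ref{lem:spread}, a contradiction.
\end{proof}

\subsection{Proofs of the threshold results}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $u$ does not become extinct and $v$ does not spread. Replacing $v_0$ by
$u_0+(v_0-u_0)\mathbf1_{B_R}$ with $R$ large, we may assume that $v_0$ is localized. For
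$\theta\in[0,1]$, let $u^\theta$ have datum $u_0+\theta(v_0-u_0)$. By comparison,
$u^\theta$ neither becomes extinct nor spreads.

Since $f\in C^1$, the map $\theta\mapsto u^\theta(t,\cdot)$ is $C^1$ in the supremum norm.
Its derivative $z^\theta$ solves the linearized equation with datum $v_0-u_0$. Let
$\mu^\theta$ be the corresponding function in Proposition~\ref{prop:unstable}, and put
$S_n(\theta)=\sup_xu^\theta(n,x)$. This function of $\theta$ is nondecreasing, with values
in $[\vartheta,1]$. Taking the supremum over $\{u^\theta(n,\cdot)\ge a\}$ in the expansion
of $u^{\theta+h}(n,\cdot)$ gives
\[
 S_n(\theta+h)\ge S_n(\theta)+h\mu^\theta(n)+o(h)\qquad(h\downarrow0).
\]
Hence $S_n'(\theta)\to\infty$ for almost every $\theta$. Since $\int_0^1S_n'\le1$, this
contradicts Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
Part (i) is immediate from Theorem~\ref{thm:sharp}. If $\|v_0-u_0\|_1\to0$, then
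$\|J*|v_0-u_0|\|_\infty\to0$, by absolute continuity of the integral of $J$. Thus
\eqref{eq:upper} gives
\[
 \limsup\|v(T,\cdot)-u(T,\cdot)\|_\infty\le e^{-mT}\qquad\text{for each }T>0 .
\]
Taking $T$ large, we see from Theorem~A and Lemma~\ref{lem:spread} that extinction and
spreading both persist under small $L^1$ changes of the datum. Part (ii) follows from
(i), comparison and connectedness. For (iii), small balls lead to extinction because the
zero datum does, and large balls lead to spreading by Lemma~\ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
If $\cE[u(t,\cdot)]<0$, then $(1-1/R)\mathbf1_{B_R}u(t,\cdot)$ has negative energy for
large $R$. Its solution does not become extinct, so $u$ spreads by
Theorem~\ref{thm:sharp}. If $u$ does not spread, its energy therefore stays nonnegative,
and $\int_0^\infty\|u_t\|_2^2\,dt<\infty$. Every entire solution supplied by
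Lemma~\ref{lem:compact}(i) is then independent of $t$.
\end{proof}

\section{A two-parameter family of stationary solutions}\label{sec:family}

From now on $d=1$, and all functions of $x$ are even unless stated otherwise. We first
solve $W=K*g_0(W)$ for an auxiliary kernel $K$ and a smoothed staircase $g_0$. Describing
such solutions by the positions of their steps is an idea of Amari \cite{Am}. We then
recover $J$ and $f$ from $K$ and $g_0$.

Let $\rho$ be a smooth probability density with mean zero and variance $v_\rho$. Assume
that $\rho$ is positive exactly on an interval $(e-\varepsilon,e)$, and that
\begin{equation}\label{eq:edge}
 \int_s^e\rho\le C(e-s)\rho(s)\qquad\text{for $s<e$ near $e$}.
\end{equation}
We require $\varepsilon$ to be smaller than an absolute constant. A particular $\rho$ is
chosen in Section~\ref{sec:nonconv}.

\subsection{The auxiliary kernel}

The indices $i,j$ run from $0$ to $5$. Set
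\[
 r_j=4^j,\quad c_j=\frac{4^{-j}}{\sum_i4^{-i}},\quad\ell_j=100^j,\quad k=3\ell_5,\quad
 a_j=k-2\ell_j .
\]
Let $w_j=j$ for $j\ge1$ and $w_0=-\sum_{j=1}^5j4^{-j}\in(-1,0)$, so that
$\sum c_jw_j=0$. Let $\mathsf B$ be the symmetric matrix of the quadratic form
$\eta_0^2+(\eta_1-\eta_2)^2$, and put $\mathsf A_{ij}=a_i+a_j-\mathsf B_{ij}$. Define
\[
 k^\pm_{ij}=k^\pm_{ji}=\tfrac12\mathsf A_{ij}\mp2\ell_i\quad(i<j),\qquad
 k^+_{ii}=\tfrac12\mathsf A_{ii}+\frac2{c_i}\sum_{j\ne i}c_j\ell_{\min(i,j)},\qquad
 k^-_{ii}=k .
\]
These choices give
\begin{equation}\label{eq:matrix}
 k^+_{ij}+k^-_{ij}=\mathsf A_{ij}\quad(i\ne j),\qquad
 2c_ik^+_{ii}-\sum_{j\ne i}c_j(k^-_{ij}-k^+_{ij})=c_i\mathsf A_{ii}.
\end{equation}
Put $\theta_5=\frac12$, $\beta_1=16$, $\beta_2=-1$, and let all other $\theta_j,\beta_j$
vanish. For small $|s|$ we prescribe
\begin{equation}\label{eq:germs}
\begin{aligned}
 K(r_j\pm r_i+s)&=k^\pm_{ij}-\tfrac12(w_j\pm w_i)s&&(i<j),\\
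 K(2r_j+s)&=k^+_{jj}-w_js&&(j\ge1),\\
 K(r_j+s)&=k-\ell_j+\theta_j-\tfrac12w_js+\beta_j(s^2-v_\rho)&&(j\ge1),
\end{aligned}
\end{equation}
together with $K(s)=k-s^2$, $K(r_0+s)=k-1-s$ and $K(2r_0+s)=k^+_{00}-s$.

These data are compatible with strict decrease. The positive base points are ordered as
\[
 \dots<2r_{j-1}<r_j-r_{j-1}<\dots<r_j-r_0<r_j<r_j+r_0<\dots<r_j+r_{j-1}<2r_j<\cdots,
\]
and the slopes there are negative. For $i<j$ we have $k^-_{ij}=k-\ell_j+\ell_i$ and
$k^+_{ij}=k-\ell_j-3\ell_i$, except that $\frac12$ is added when $(i,j)=(1,2)$. Summing
geometric series gives $k-\frac52\ell_j\le k^+_{jj}\le k-\frac54\ell_j$. So, when $v_\rho$
is replaced by $0$, the prescribed values are positive and strictly decreasing.

Fix a smooth positive even interpolant on $[-2r_5-2,2r_5+2]$ with negative derivative for
$x>0$. Then insert the terms $-\beta_jv_\rho\ (=O(\varepsilon^2))$ by fixed bump functions.
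For small $\varepsilon$ the derivative stays negative. The prescriptions hold for
$|s|\le4\delta_0$, where $\delta_0<\frac18$ is absolute, and we take
$\varepsilon\le\delta_0/2$. Extend $K$ smoothly and evenly to $\R$, with $K'<0$ on
$(0,\infty)$ and with $K$ a positive multiple of $x^{-2}e^{-x}$ for large $x$. The mass
$\Lambda=\int K$ of the extension can be made as large as we wish.

For $\xi\in\R^6$ with all $|\xi_j|\le\delta_0$, set
\[
 \psi_\xi(x)=\sum_jc_j\int\rho(s)\mathbf1_{\{|x|<r_j+\xi_j+s\}}\,ds,\qquad W_\xi=K*\psi_\xi .
\]
With $\Gamma(x)=\int_0^xK$, we have
\begin{equation}\label{eq:W}
 W_\xi(x)=\sum_jc_j\int\rho(s)\bigl[\Gamma(x+r_j+\xi_j+s)-\Gamma(x-r_j-\xi_j-s)\bigr]\,ds .
\end{equation}
In particular, $W_\xi'<0$ on $(0,\infty)$ and $W_\xi''(0)<0$. Let
$Q(\xi)=\sum_jc_j(a_j\xi_j-\frac12w_j\xi_j^2)$, and let $\cM$ be a small neighborhood of
$0$ in the set
\[
 \Bigl\{\xi:\ \xi_0=0,\quad c_1\xi_1=c_2\xi_2,\quad\sum_jc_j\xi_j=0,\quad Q(\xi)=0\Bigr\}.
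\]
Since $a_3\ne a_4$, this is a smooth surface with coordinates $\zeta=(\xi_1,\xi_5)$. Below,
$\partial_1$ and $\partial_2$ denote derivatives in these two coordinates. Subscript $0$
on $\psi$, $W$ and $U$ refers to $\xi=0$.

\begin{lemma}\label{lem:rigid}
There is $\kappa_0>0$ such that, for $\xi\in\cM$ and $|t|,|x|\le\delta_0$,
\begin{align}
 W_\xi(r_i+\xi_i+t)&=W_0(r_i+t)\qquad(0\le i\le5),\label{eq:rigid}\\
 W_\xi(x)&=W_0(0)+c_5\xi_5-(\kappa_0-30c_1\xi_1)x^2.\label{eq:top}
\end{align}
\end{lemma}

\begin{proof}
Put $T=\xi_i+t$ and evaluate \eqref{eq:W} at $r_i+T$. For $j\ne i$, the slope of $K$ at
$r_i\pm r_j$ is $-\frac12(w_i\pm w_j)$, whichever of $i,j$ is larger. Since $\rho$ has mean
zero, the $j$th integral equals a constant plus
\[
 (k^+_{ij}-k^-_{ij})T+(k^+_{ij}+k^-_{ij})\xi_j-w_iT\xi_j-\tfrac12w_j(T^2+\xi_j^2).
\]
The $i$th integral equals a function of $t$ alone plus
$2k^+_{ii}\xi_i-w_iT\xi_i-\frac12w_i(T^2+\xi_i^2)$. For $i=0$ this is trivially true, since
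$\xi_0=0$. Summing and using \eqref{eq:matrix}, we find that $W_\xi(r_i+T)$ is a function of
$t$ alone plus
\[
 \sum_j\mathsf A_{ij}c_j\xi_j-w_iT\sum_jc_j\xi_j-\tfrac12T^2\sum_jc_jw_j
 -\tfrac12\sum_jc_jw_j\xi_j^2 .
\]
The second and third terms vanish. The first is $\sum_ja_jc_j\xi_j$, by the linear
constraints defining $\cM$. The total is $Q(\xi)=0$, which proves \eqref{eq:rigid}.

Next put $\Gamma_j(z)=\int\rho(s)\Gamma(r_j+z+s)\,ds$. For small $z$ this is a polynomial
of degree at most three, so
$W_\xi(x)=\sum_jc_j[2\Gamma_j(\xi_j)+\Gamma_j''(\xi_j)x^2]$. For $j\ge1$,
\[
 \Gamma_j(z)=\Gamma_j(0)+(k-\ell_j+\theta_j)z-\tfrac14w_jz^2+\tfrac13\beta_jz^3 .
\]
As $2(k-\ell_j)=k+a_j$, we obtain
\[
 W_\xi(0)-W_0(0)=Q(\xi)+k\sum_jc_j\xi_j+c_5\xi_5+\tfrac23(16c_1\xi_1^3-c_2\xi_2^3)=c_5\xi_5,
\]
because $\xi_2=4\xi_1$. The coefficient of $x^2$ is
$-\kappa_0+2(16c_1\xi_1-c_2\xi_2)$, with $\kappa_0=c_0+\frac12\sum_{j\ge1}c_jw_j$. This gives
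\eqref{eq:top}.
\end{proof}

Define $g_0$ by $g_0(W_0(x))=\psi_0(x)$, with $g_0=0$ on $(-\infty,0]$ and $g_0=1$ on
$[W_0(0),\infty)$. Since $\psi_0$ is constant near $0$ and near infinity, $g_0$ is smooth
and nondecreasing. We claim that
\begin{equation}\label{eq:fixed}
 \psi_\xi=g_0(W_\xi)\quad\text{on }\R\qquad(\xi\in\cM).
\end{equation}
On the layers $|x|\in r_i+\xi_i+[e-\varepsilon,e]$, this follows from \eqref{eq:rigid}. On
each remaining interval both sides are the same constant, because $W_\xi$ is monotone on
$(0,\infty)$.

Put $N=g_0'(W_0)$. This function vanishes outside the layers.

\begin{lemma}\label{lem:form}
For small $\varepsilon$, the quadratic form
$\mathcal Q(v)=\int_{\{N>0\}}v^2/N-\langle K*v,v\rangle$ is positive definite on a
subspace of codimension at most three in $\{N\phi:\phi\in L^2\text{ even}\}$.
\end{lemma}

\begin{proof}
Write $v(r_i+t)=c_i\rho(t)z_i(t)$ with $z_i\in L^2(\rho\,dt)$. Let $\bar z_i$ be the mean of
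$z_i$ for this measure, and put $\eta_i=c_i\bar z_i$. On the $i$th layer,
\[
 N|W_0'|=c_i\rho,\qquad|W_0'|=\sigma_i+O(\varepsilon),\qquad
 \sigma_i:=\sum_jc_j(k^-_{ij}-k^+_{ij})>0 .
\]
Also $K(r_i\pm r_j+O(\varepsilon))=k^\pm_{ij}+O(\varepsilon)$. Hence \eqref{eq:matrix} gives
\[
 \tfrac12\mathcal Q(v)=\sum_ic_i\sigma_i\int\rho\,(z_i-\bar z_i)^2
 -\sum_{i,j}\mathsf A_{ij}\eta_i\eta_j+O(\varepsilon)\sum_i\int\rho z_i^2,
\]
with an absolute implied constant. Impose $\eta_1=\eta_5=0$ and
$\sum a_j\eta_j=-\sum\eta_j$. Then
$-\sum\mathsf A_{ij}\eta_i\eta_j=2(\sum\eta_j)^2+\eta_0^2+\eta_2^2$. This is positive
definite on the constrained space, because $a_3\ne a_4$.
\end{proof}

\subsection{The kernel and the reaction}

We now replace $K$ by $K/\Lambda$ and redefine $W_\xi$, $g_0$ and $N$ accordingly. This
divides $W_\xi$ and $\mathcal Q$ by $\Lambda$, so \eqref{eq:fixed} and
Lemma~\ref{lem:form} remain valid. On $[0,r_5+1]$, the function $\Lambda W_0$ does not
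depend on the extension of the kernel.

Fix $\Lambda$ so large that $W_0(0)<\frac12$ and that all zeros of $\psi_0-W_0$ in
$[0,\infty)$ lie just to the left of $r_5+e$. There $|W_0'|/W_0$ is bounded independently
of $\Lambda$, whereas $|\psi_0'|/\psi_0\to\infty$ as $x\uparrow r_5+e$, by \eqref{eq:edge}.
So, for large $\Lambda$, we have $(\psi_0-W_0)'<0$ at every zero, and there is exactly one.
Equivalently, for some $\vartheta\in(0,W_0(0))$,
\begin{equation}\label{eq:cross}
 g_0(w)<w\ \text{ on }(0,\vartheta),\qquad g_0(w)>w\ \text{ on }(\vartheta,1),\qquad
 g_0'(\vartheta)>1 .
\end{equation}
For small $\alpha>0$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
 J=\frac1{1-\alpha}\sum_{n\ge0}\Bigl(\frac{-\alpha}{1-\alpha}\Bigr)^nK^{*(n+1)},\qquad
 U_\xi=\alpha W_\xi+(1-\alpha)\psi_\xi,\\
 g(w)=\alpha w+(1-\alpha)g_0(w),\qquad H=g^{-1},\qquad f(s)=s-H(s).
\end{gathered}
\end{equation}

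\begin{lemma}\label{lem:Jf}
For small $\alpha$, the pair $(J,f)$ has the properties listed in the first sentence on
$J$ and $f$ in Theorem~\ref{thm:nonconv}, and $U_\xi$ is stationary for every $\xi\in\cM$.
With the same $\alpha$, the assertions about $J$ remain true if $K$ is replaced by
$K+\nu K_1$. Here $K_1\in C_c^\infty(\R\setminus\{0\})$ is even with integral zero, and
$\nu$ is small depending on $K_1$.
\end{lemma}

\begin{proof}
We have $K\asymp(1+x^2)^{-1}e^{-|x|}$. It follows that
\[
 K*K\le C_0K,\qquad|K^{(l)}|\le C_lK\quad(l\ge1),\qquad
 -K'(x)\ge c\min\{x,1\}K(x)\quad(x>0).
\]
Thus $|(K^{*(n+1)})^{(l)}|\le C_lC_0^nK$. The first derivative is odd, so the cases $l=1,2$
give $|(K^{*(n+1)})'|\le CC_0^n|K'|$. For small $\alpha$, the term $n=0$ therefore dominates
in the series for $J$ and $J'$. Hence $J>0$, $J'<0$ on $(0,\infty)$, and
$|J^{(l)}|\le C_l'K$. Summing the integrals gives $\int J=1$. Only $C_0,C_1,C_2,c$ restrict
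$\alpha$, and they change by at most a factor of two for $K+\nu K_1$ when $\nu$ is small.

The map $g$ is a smooth increasing diffeomorphism of $\R$ fixing $0$ and $1$, so (F2) holds.
Since $f(g(w))=(1-\alpha)(g_0(w)-w)$, condition (F1) follows from \eqref{eq:cross}. Also
\[
 F(1)=\int_0^1(g-w)g'\,dw=\int_0^1(g-w)\,dw\ge(1-\alpha)\bigl(\tfrac12-W_0(0)\bigr)>0 .
\]
Finally, $(1-\alpha)J+\alpha J*K=K$, so $J*U_\xi=W_\xi$. By \eqref{eq:fixed},
$U_\xi=g(W_\xi)$. Hence $J*U_\xi=H(U_\xi)$.
\end{proof}

\subsection{The linearized operator}

\begin{lemma}\label{lem:spectrum}
On even functions in $L^2(\R)$, the operator $\cL v=J*v-H'(U_0)v$ has a two-dimensional
kernel, spanned by $\partial_1U_\xi$ and $\partial_2U_\xi$ at $\xi=0$. It has one simple
positive eigenvalue $\lambda$. The rest of its spectrum lies in $(-\infty,-c_*]$ for some
$c_*\in(0,\lambda]$.
\end{lemma}

\begin{proof}
The two derivatives belong to the kernel. They are independent, because
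$\psi_\xi=g_0(H(U_\xi))$ and the corresponding derivatives of $\psi_\xi$ are independent.
The odd function $U_0'$ satisfies $J*U_0'=H'(U_0)U_0'$. Since $J>0$, it follows that
$\langle\cL|U_0'|,|U_0'|\rangle>0$. So $\cL$ has positive spectrum.

Put $P=g'(W_0)=\alpha+(1-\alpha)N=1/H'(U_0)$. Split $v=v_1+v_2$ with $v_1=\alpha v/P$ and
$v_2=(1-\alpha)Nv/P$. Then
\[
 -\langle\cL v,v\rangle=\int\frac{v_1^2}\alpha+\int_{\{N>0\}}\frac{v_2^2}{(1-\alpha)N}
 -\langle J*(v_1+v_2),v_1+v_2\rangle .
\]
Minimize over $v_1$ in Fourier variables, using
$\widehat J/(1-\alpha\widehat J)=\widehat K/(1-\alpha)$. This gives
$-\langle\cL v,v\rangle\ge\mathcal Q(v_2)/(1-\alpha)$. If $v_2=0$ and $v\ne0$, the left side
is positive, since $\alpha<1$. By Lemma~\ref{lem:form}, the spectral subspace of $\cL$ for
$[0,\infty)$ has dimension at most three. It therefore consists of the two kernel directions
and one positive direction.

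Finally, $-P\cL=I-\alpha J*-(1-\alpha)NJ*$ is a Hilbert--Schmidt perturbation of an
invertible operator. Thus $\cL$ is Fredholm, and $0$ is isolated in its spectrum.
\end{proof}

\section{A nonconvergent solution with compactly supported datum}\label{sec:nonconv}

We perturb $(J,f)$ so that, to leading order, the motion near $\cM$ is the gradient flow of
$b_2(y)+p\,b_1(y)$. Here $y=\xi_5$, $p$ is a second coordinate, and $b_1,b_2$ are flat at
$y=0$, in the spirit of \cite{PdM}.

\subsection{The planar model}

Let $P_1(\tau)=-\cos\pi\tau-\frac2\pi\sin\pi\tau$ and $D_1=P_1-P_1'$. Then $|D_1|\le4$, and
$D_1(n)=-P_1(n)=(-1)^n$ for integers $n$. Fix $\eta\in(0,\frac14)$ such that
\[
 (-1)^nD_1\ge\tfrac12,\qquad(-1)^nP_1\le-\tfrac12\qquad\text{on }I_n=[n-\eta,n+\eta].
\]
Choose a smooth $1$-periodic $D_2\ge-2$ with $D_2(n)=-2$ and $D_2\ge29$ outside
$\bigcup I_n$. The periodic function $P_2(\tau)=\int_0^\infty e^{-s}D_2(\tau+s)\,ds$
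satisfies $P_2-P_2'=D_2$. For $l=1,2$, set $b_l(y)=e^{-1/y}P_l(1/y)$ for $y>0$, and
$b_l(y)=0$ for $y\le0$. With $\tau=1/y$, we have $b_l'(y)=\tau^2e^{-\tau}D_l(\tau)$.

\begin{lemma}\label{lem:planar}
Let $(p,\tau)$ be a $C^1$ curve on $[0,T)$, with $|p(0)|\le1$ and
$|\tau(0)-n_0-\frac12|\le\frac14$ for an integer $n_0$. Suppose that, as long as $|p|\le7$
and $\tau\ge n_0$,
\begin{equation}\label{eq:planar}
 \dot p=-G_1e^{-\tau}\bigl(P_1(\tau)+o(1)\bigr),\qquad
 \dot\tau=G_2\tau^4e^{-\tau}\bigl(D_2(\tau)+pD_1(\tau)+o(1)\bigr).
\end{equation}
Here $G_1,G_2$ lie between fixed positive constants, and $o(1)\to0$ uniformly as
$\tau\to\infty$. If $n_0$ is large, then $|p|\le6$ and $\tau\ge n_0+\eta$ on $[0,T)$. If
moreover $T=\infty$, then $\tau\to\infty$, $\limsup p\ge2$ and $\liminf p\le-2$.
\end{lemma}

\begin{proof}
On the closed gap between $I_n$ and $I_{n+1}$, we have $\dot\tau>0$ and
$|dp/d\tau|\le Cn^{-4}$. So $\tau$ visits the intervals $I_n$ in increasing order and never
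returns to one that it has left. While $\tau\in I_n$, the quantity $(-1)^np$ increases at a
rate at least $ce^{-n}$. Once it reaches $5$, we have $D_2+pD_1\ge\frac12$, and again
$\dot\tau>0$ and $|dp/d\tau|\le Cn^{-4}$. Thus $\max\{|p|,5\}$ increases by at most $Cn^{-4}$
in $I_n$ and in the following gap. Summation gives $|p|\le6$.

Let $T=\infty$. Since $p$ is bounded, $\tau$ leaves each $I_n$ in finite time. It also
leaves each gap, so $\tau\to\infty$. At the first time when $\tau=n$, we have
$\dot\tau\ge0$. By \eqref{eq:planar}, $(-1)^np\ge2-o(1)$ at that time.
\end{proof}

\subsection{The layer profile}

Let $\mathcal F_\theta$ consist of the smooth functions on $(-\infty,1]$ that vanish for
$s\le0$ and whose derivatives of every order, including zero, are $O(e^{-\theta/s})$. Then
$b_l\in\mathcal F_{0.95}$, and the functions $\varphi_l(s)=b_l'(s/2)$ belong to
$\mathcal F_{1.9}$. The next lemma is a one-sided form of the factorization method of
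Dixmier and Malliavin \cite{DM}.

\begin{lemma}\label{lem:DM}
There are $\gamma_1,\gamma_2\in\mathcal F_{1.9}$ and a smooth probability density $\rho_*$
with $\rho_**\rho_**\gamma_l=\varphi_l$ for $l=1,2$. The density is positive exactly on
$(0,\infty)$, and $e^{Cs}\rho_*(s)$ is nondecreasing for some $C$.
\end{lemma}

\begin{proof}
Put $|\varphi|_n=\max_{j\le n}\sup_{0<s\le1}e^{1.9/s}|\varphi^{(j)}(s)|$. Starting from
$\varphi_{l,0}=\varphi_l$, define $\varphi_{l,n}=(1+t_n\frac d{ds})^2\varphi_{l,n-1}$. Choose
$t_n\in(0,2^{-n}]$ so small that $|\varphi_{l,n}-\varphi_{l,n-1}|_n\le2^{-n}$ for both $l$.
Then $\varphi_{l,n}$ converges in every seminorm to some $\gamma_l\in\mathcal F_{1.9}$.

Convolution with $E_n(s)=t_n^{-1}e^{-s/t_n}\mathbf1_{\{s>0\}}$ inverts $1+t_n\frac d{ds}$ on
$\mathcal F_{1.9}$. Let $\rho_*=E_1*E_2*\cdots$ be the law of the almost surely convergent sum
of independent variables with these densities. Passing to the limit gives
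$\rho_**\rho_**\gamma_l=\varphi_l$. The Fourier transform $\prod(1+it_nz)^{-1}$ decays faster
than every power, so $\rho_*$ is smooth. The measure $E_2*E_3*\cdots$ charges every interval
$[0,s]$ with $s>0$. Convolving it with $E_1$ gives the remaining assertions, with $C=1/t_1$.
\end{proof}

Take a smooth cutoff equal to $1$ on $(-\infty,\varepsilon/2]$ and positive exactly on
$(-\infty,\varepsilon)$. Multiply $\rho_*$ by it and normalize, to obtain a probability
density $\widehat\rho$. Let $e$ be the mean of $\widehat\rho$, and put
$\rho(s)=\widehat\rho(e-s)$. This $\rho$ satisfies the requirements of
Section~\ref{sec:family}, including \eqref{eq:edge}. We fix the objects constructed there
for this $\rho$.

\subsection{The perturbed equation}

Write $y=\xi_5$ and $A=U_0(0)\in(\vartheta,1)$. By \eqref{eq:top},
\begin{equation}\label{eq:Utop}
 U_\xi(x)=A+\mu y-\kappa(\xi_1)x^2\qquad(|x|\le\delta_0,\ \xi\in\cM),
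\end{equation}
where $\mu>0$ and $\kappa$ is positive, affine and nonconstant. For a parameter $\delta>0$,
put
\[
 p_0=\delta^{-1}\bigl(\kappa(\xi_1)^{-1/2}-\kappa(0)^{-1/2}\bigr),\qquad
 b=b_2-\delta^{-1}\kappa(0)^{-1/2}b_1 .
\]
Cutting off a linear combination of $\gamma_1$ and $\gamma_2$ gives $\gamma\in C_c^\infty(\R)$,
supported in $[0,1]$ and belonging to $\mathcal F_{1.9}$, with
\begin{equation}\label{eq:gamma}
 2(1-\alpha)c_5^2\,(\widehat\rho*\widehat\rho*\gamma)(2y)=-b'(y)\qquad\text{for small }y .
\end{equation}
The Abel operator $\mathcal T\varphi(s)=\int_\R\varphi(s-x^2)\,dx$ preserves each
$\mathcal F_\theta$ and satisfies $\mathcal T^2\varphi(s)=\pi\int_0^s\varphi$. Cutting off
$\pi^{-1}\mathcal T\frac d{ds}[\delta^{-1}b_1(s/\mu)]$ thus gives $\Theta\in C_c^\infty(\R)$,
supported in $[0,(1-A)/2]$ and belonging to $\mathcal F_{0.95\mu}$, with
\begin{equation}\label{eq:Theta}
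 \mathcal T\Theta(\mu y)=\delta^{-1}b_1(y)\qquad\text{for small }y .
\end{equation}
For $\nu>0$, define
\[
 \wt K(x)=K(x)+\nu\gamma'(|x|-2r_5-2e),\qquad\wt H(s)=H(s)+\nu\Theta'(s-A),\qquad
 \wt f(s)=s-\wt H(s).
\]
Let $\wt J$ be given by \eqref{eq:defs} with $\wt K$ in place of $K$, and set
\[
 \wt W_\xi=\wt K*\psi_\xi,\qquad\wt U_\xi=\alpha\wt W_\xi+(1-\alpha)\psi_\xi,\qquad
 R_\xi=\wt J*\wt U_\xi-\wt H(\wt U_\xi).
\]
Fix $\delta$ and take $\nu$ small. By Lemma~\ref{lem:Jf}, and since $H$ is changed only on a
compact subset of $(\vartheta,1)$, the pair $(\wt J,\wt f)$ satisfies the hypotheses in
Theorem~\ref{thm:nonconv}. Moreover, $\wt J*\wt U_\xi=\wt W_\xi$, and both $\wt W_\xi$ and
$\wt U_\xi$ have negative derivative on $(0,\infty)$.

\begin{lemma}\label{lem:residual}
For $\xi\in\cM$ with $y\le0$, we have $R_\xi=0$. As $y\downarrow0$, uniformly for $\xi_1$ near
$0$ and for $j=1,2$,
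\begin{gather}
 \|R_\xi\|_X+\|\partial_jR_\xi\|_X=O(e^{-0.9/y}),\label{eq:res1}\\
 \langle R_\xi,\partial_j\wt U_\xi\rangle
 =-\nu\,\partial_j\bigl(b_2(y)+p_0b_1(y)\bigr)+O(e^{-1.8/y}).\label{eq:res2}
\end{gather}
\end{lemma}

\begin{proof}
Write $R_\xi=R^1+R^2$, where
\[
 R^1=H(g(\wt W_\xi))-H(\wt U_\xi),\qquad R^2=-\nu\Theta'(\wt U_\xi-A).
\]
By \eqref{eq:fixed}, $g(\wt W_\xi)-\wt U_\xi=(1-\alpha)(g_0(\wt W_\xi)-g_0(W_\xi))$. By
\eqref{eq:W}, for $|x|\le r_5+1$,
\begin{equation}\label{eq:Delta}
 \Delta(x):=\wt W_\xi(x)-W_\xi(x)=\nu c_5\int\rho(s)\gamma(|x|-r_5+y+s-2e)\,ds .
\end{equation}
This vanishes for $|x|\le r_5+e-y$. In particular, \eqref{eq:Utop} also holds for $\wt U_\xi$.
Recall that $g_0=0$ on $(-\infty,w_-]$, where $w_-=W_0(r_5+e)=W_\xi(r_5+y+e)$.

If $y\le0$, then $\Delta=0$ for $|x|\le r_5+y+e$. Beyond this point both $W_\xi$ and
$\wt W_\xi$ are at most $w_-$. So $R^1=0$, and $R^2=0$ because $\wt U_\xi\le A$.

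Let $y>0$ be small, and put $x_y=r_5+y+e+y^2$. For $|x|\le x_y$, the argument of $\gamma$ in
\eqref{eq:Delta} is at most $2y+y^2$. Hence $\Delta$ and $\partial_j\Delta$ are
$O(e^{-0.9/y})$ there. By \eqref{eq:rigid}, $W_\xi(x_y)\le w_--cy^2$, so
$\wt W_\xi(x_y)<w_-$. Monotonicity shows that $R^1$ vanishes for $|x|\ge x_y$, and
\eqref{eq:res1} follows for $R^1$. On $[-x_y,x_y]$,
\[
 R^1=(1-\alpha)\frac{g_0'(W_\xi)}{g'(W_\xi)}\Delta+O(e^{-1.8/y}),\qquad
 \partial_j\wt U_\xi=g'(W_\xi)\partial_jW_\xi+O(e^{-0.9/y}).
\]
By \eqref{eq:fixed}, $g_0'(W_\xi)\partial_jW_\xi=\partial_j\psi_\xi$, and $\Delta$ vanishes on
all layers except the outermost. Up to an error $O(e^{-1.8/y})$, \eqref{eq:Delta} and
\eqref{eq:gamma} therefore give
\[
 \langle R^1,\partial_j\wt U_\xi\rangle
 =2(1-\alpha)c_5\,\partial_jy\int\rho(t)\Delta(r_5+y+t)\,dt=-\nu\,\partial_jb(y).
\]

The term $R^2$ is supported in $|x|\le\delta_0$, and the argument of $\Theta'$ is at most
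$\mu y$. This gives \eqref{eq:res1} for $R^2$. By \eqref{eq:Utop} and \eqref{eq:Theta},
\[
 \langle R^2,\partial_j\wt U_\xi\rangle=-\nu\,\partial_j\int\Theta(\mu y-\kappa x^2)\,dx
 =-\nu\,\partial_j\bigl(\delta^{-1}\kappa^{-1/2}b_1(y)\bigr).
\]
Adding the two identities proves \eqref{eq:res2}.
\end{proof}

\subsection{Proof of the nonconvergence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
We use the pair $(\wt J,\wt f)$. The functions $\wt U_\xi$ with $y\le0$ are stationary by
Lemma~\ref{lem:residual}, and they are distinct by \eqref{eq:Utop}. Each has its only maximum
at $0$, so no two are translates. This proves (i). It remains to fix $\delta$ and $\nu$ and to
prove (ii).

\smallskip\noindent\textit{Step 1. Choice of the parameters.}
Let $\phi$ be a unit eigenfunction of $\cL$ for $\lambda$. Fix an even $\phi_0\in C_c^\infty$
with $\|\phi_0-\phi\|_2<\frac1{20}$. Let $\Pi_\xi$ be the orthogonal projection of even $L^2$
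functions onto the orthogonal complement of $\partial_1\wt U_\xi$ and $\partial_2\wt U_\xi$.
Put $\wt\cL_\xi h=\wt J*h-\wt H'(\wt U_\xi)h$. For $h\in L^2$, write
$s=\langle h,\phi\rangle$ and $h^\perp=h-s\phi$.

For fixed $\delta$, the operators $\Pi_\xi$ and $\wt\cL_\xi$ converge in norm to their
unperturbed versions as $\nu\to0$, uniformly in $\xi$. Lemma~\ref{lem:spectrum} and continuity
in $\xi$ thus give a neighborhood $\mathcal N$ of $0$ in $\cM$, independent of $\delta$, with
the following property. If $\nu$ is small depending on $\delta$, and $\xi\in\mathcal N$, then
$\|\Pi_\xi\phi_0-\phi\|_2\le\frac1{10}$, and
\begin{equation}\label{eq:cone}
 |\langle\wt\cL_\xi h,\phi\rangle-\lambda s|\le\frac{c_*}4\|h\|_2,\qquad
 \langle\wt\cL_\xi h,h^\perp\rangle\le-c_*\|h^\perp\|_2^2+\frac{c_*}4\|h\|_2^2
\end{equation}
whenever $h=\Pi_\xi h$. Fix $\delta$ so small that the arc $\{y=0,\ |p_0|\le8\}$ lies in the
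interior of $\mathcal N$. Then fix $\nu$.

Equip $\cM$ with the metric $G_{jk}=\langle\partial_j\wt U_\xi,\partial_k\wt U_\xi\rangle$. Let
$p$ equal $p_0$ on $\{y=0\}$ and be constant along the gradient lines of $y$. Then $(p,y)$ are
orthogonal coordinates near the arc $\{y=0,\ |p|\le7\}$, and $p_0-p$ is $y$ times a smooth
function. From here on, all error terms refer to $y\downarrow0$, with $|p|\le7$.

\smallskip\noindent\textit{Step 2. The reduced equation.}
By the implicit function theorem, an even solution close to these profiles can be written as
$u=\wt U_\xi+h$, with $h=\Pi_\xi h$ and with $\xi$ and $h$ of class $C^1$ in time. Then
\begin{equation}\label{eq:h}
 \dot h=\wt\cL_\xi h+R_\xi-\sum_k\dot\zeta_k\partial_k\wt U_\xi+O(\|h\|_X^2)
 \qquad\text{in }X .
\end{equation}
Put $\omega=e^{-0.75/y}$, and suppose that $y>0$ and $\|h\|_X=O(\omega)$. Pair \eqref{eq:h} with
$\partial_j\wt U_\xi$. Use the self-adjointness of $\wt\cL_\xi$, the identity
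$\wt\cL_\xi\partial_j\wt U_\xi=\partial_jR_\xi$, and the time derivative of
$\langle h,\partial_j\wt U_\xi\rangle=0$. This gives
\[
 \sum_k\bigl(G_{jk}-\langle h,\partial_j\partial_k\wt U_\xi\rangle\bigr)\dot\zeta_k
 =\langle R_\xi,\partial_j\wt U_\xi\rangle+\langle h,\partial_jR_\xi\rangle+O(\omega^2).
\]
By Lemma~\ref{lem:residual}, $\dot\zeta=O(e^{-0.9/y})$, and
\[
 \sum_kG_{jk}\dot\zeta_k=-\nu\,\partial_j\bigl(b_2(y)+p_0b_1(y)\bigr)+O(e^{-1.5/y}).
\]
In the orthogonal coordinates $(p,y)$, and with $\tau=1/y$, this is \eqref{eq:planar}. We also
obtain
\begin{equation}\label{eq:slow}
 \dot h=\wt\cL_\xi h+o(\omega)\ \text{ in }X,\qquad\dot\omega=o(\omega).
\end{equation}

\smallskip\noindent\textit{Step 3. The normal component.}
Let $\wt m=\min_{[0,1]}\wt H'$. Fix $L$ larger than $2\|\wt J\|_2/\wt m$ and than
$3\sup_{\mathcal N}\|\Pi_\xi\phi_0\|_\infty$. Consider the conditions
\begin{equation}\label{eq:box}
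 |s|\le\omega,\qquad\|h^\perp\|_2\le\omega,\qquad\|h\|_\infty\le L\omega .
\end{equation}
They imply $\|h\|_2\le\sqrt2\,\omega$. For small $y$, \eqref{eq:cone} and \eqref{eq:slow} give
the following on the three faces of \eqref{eq:box}:
\[
\begin{aligned}
 |s|=\omega:&\quad\tfrac d{dt}(|s|-\omega)\ge
   \bigl(\lambda-\tfrac{\sqrt2}4c_*-o(1)\bigr)\omega>0,\\
 \|h^\perp\|_2=\omega:&\quad\tfrac d{dt}(\|h^\perp\|_2-\omega)\le
   \bigl(-\tfrac12c_*+o(1)\bigr)\omega<0,\\
 \|h\|_\infty=L\omega:&\quad D^+(\|h\|_\infty-L\omega)\le
   \bigl(-\wt mL+\sqrt2\|\wt J\|_2+o(1)\bigr)\omega<0 .
\end{aligned}
\]
Here $D^+$ is the upper right derivative. The last line uses
$\|\wt J*h\|_\infty\le\|\wt J\|_2\|h\|_2$. Hence \eqref{eq:box} can be lost only through
$s=\pm\omega$, and the crossing is transversal. Until then, Lemma~\ref{lem:planar} keeps
$(p,y)$ in the region where these estimates hold, provided its initial conditions are met.
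Also, $y$ cannot reach $0$ in finite time, since $\dot y=O(e^{-0.9/y})$.

\smallskip\noindent\textit{Step 4. The initial datum.}
For a large integer $n_0$, let $\xi^0$ have $p=0$ and $1/y=n_0+\frac12$, and let $\omega_0$ be
the value of $\omega$ there. Choose an even $\chi\in C_c^\infty$ that is nonincreasing on
$[0,\infty)$ and equals $1$ on an interval containing the support of $\phi_0$. Take it so wide
that $\|(1-\chi)\wt U_{\xi^0}\|_X\le\omega_0^2$. Set
\[
 u_0^\sigma=\chi\wt U_{\xi^0}+\sigma\phi_0,\qquad|\sigma|\le2\omega_0 .
\]
On a fixed interval $[0,R_0]$ with $\operatorname{supp}\phi_0\subset[-R_0,R_0]$, we have
$\wt U_{\xi^0}'\le-cx$ and $|\phi_0'|\le Cx$, uniformly in $n_0$. For large $n_0$, the function
$u_0^\sigma\in C_c^\infty$ is therefore nonincreasing on $[0,\infty)$ and takes values in
$[0,1]$. Its decomposition satisfies
\[
 \xi=\xi^0+O(\omega_0),\qquad\omega=(1+o(1))\omega_0,\qquad
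 h=\sigma\Pi_{\xi^0}\phi_0+O(\omega_0^2)\ \text{ in }X .
\]
So the initial conditions of Lemma~\ref{lem:planar} hold, and the last two inequalities in
\eqref{eq:box} hold strictly at $t=0$. For $\sigma=\pm2\omega_0$, we have $\pm s>\omega$ at
$t=0$.

Let $\Sigma^\pm$ be the set of $\sigma$ for which $|s|\ge\omega$ at some time, with $\pm s>0$ at
the first such time. These two sets are disjoint and nonempty. They are open in
$[-2\omega_0,2\omega_0]$, by Step 3 and continuous dependence. Hence some $\sigma$ belongs to
neither, and the corresponding solution satisfies \eqref{eq:box} for all $t\ge0$.

By Lemma~\ref{lem:planar}, $y(t)\to0$, so $\|u(t,\cdot)-\wt U_{\xi(t)}\|_X\to0$. Moreover,
$p(t)$ takes every value in $[-1,1]$ at arbitrarily large times. Every $\wt U_\xi$ with $y=0$
and $|p|\le1$ is thus a limit point of $u(t,\cdot)$ in $X$. This proves (ii).
\end{proof}

\section{Remarks}\label{sec:remarks}

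\begin{remark}
In Sections~\ref{sec:basic} and~\ref{sec:threshold}, the kernel need not be radial, bounded,
continuous or positive near the origin, and it need not have any finite moment. The case
$F(1)<0$ follows by applying Theorem~\ref{thm:sharp} to $1-u$, with reaction $-f(1-s)$.
Condition (F2) excludes the weak dispersal regime, in which pinning and discontinuous
stationary states occur \cite{BCFF}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:nonconv} shows that the hypothesis of analyticity or nondegeneracy in
\cite[Theorem~1.2]{Hu} cannot be replaced by $f\in C^\infty$. It also shows that the
one-dimensional convergence theorem of \cite{DuM} has no analogue for \eqref{eq:main}, even
for symmetric decreasing kernels and data. Theorem~\ref{thm:sharp} still applies to the
example: every smaller datum leads to extinction, and every larger one to spreading.
\end{remark}

\begin{remark}
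Three related questions are not settled here. The rigid motion in Lemma~\ref{lem:rigid} is
one-dimensional, and we have no counterexample to convergence for $d\ge2$. The datum in
Theorem~\ref{thm:nonconv} is not an indicator function, so we do not decide whether the
critical solution with datum $\mathbf1_{B_{R_{\rm ext}}}$ converges for every smooth $f$.
Finally, for analytic $f$ and kernels outside (KM), we prove only the subsequential
convergence of Corollary~\ref{cor:energy}.
\end{remark}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{ADK} M. Alfaro, A. Ducrot and H. Kang, Quantifying the threshold phenomena for
propagation in nonlocal diffusion equations, arXiv:2201.01512.
\bibitem{Am} S. Amari, Dynamics of pattern formation in lateral-inhibition type neural fields,
\emph{Biol. Cybernet.} 27 (1977), 77--87.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding
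method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{BCFF} C. Besse, A. Capel, G. Faye and G. Fouilh\'e, Asymptotic behavior of nonlocal
bistable reaction-diffusion equations, arXiv:2201.06482.
\bibitem{BJP} J. Busca, M. A. Jendoubi and P. Pol\'a\v cik, Convergence to equilibrium for
semilinear parabolic problems in $\R^N$, \emph{Comm. Partial Differential Equations} 27 (2002),
1793--1814.
\bibitem{DM} J. Dixmier and P. Malliavin, Factorisations de fonctions et de vecteurs
ind\'efiniment diff\'erentiables, \emph{Bull. Sci. Math.} 102 (1978), 305--330.
\bibitem{DuM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear
diffusion problems, \emph{J. Eur. Math. Soc.} 12 (2010), 279--312.
\bibitem{Hu} Y. Hu, Sharp thresholds and convergence for a nonlocal bistable equation,
arXiv:2610.26039.
\bibitem{MZ} C. B. Muratov and X. Zhong, Threshold phenomena for symmetric decreasing solutions
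of reaction-diffusion equations, arXiv:1203.4623.
\bibitem{Na} G. Nadin, On the instability of threshold solutions of reaction-diffusion equations,
and applications to optimization problems, arXiv:2311.07154.
\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer,
1982.
\bibitem{PP} S. Park and R. L. Pego, Convergence and non-convergence in a nonlocal gradient flow,
arXiv:2308.04281.
\bibitem{Pol} P. Pol\'a\v cik, Threshold solutions and sharp transitions for nonautonomous
parabolic equations on $\R^N$, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 69--97.
\bibitem{PR} P. Pol\'a\v cik and K. P. Rybakowski, Nonconvergent bounded trajectories in
semilinear heat equations, \emph{J. Differential Equations} 124 (1996), 472--494.
\bibitem{PS} P. Pol\'a\v cik and F. Simondon, Nonconvergent bounded solutions of semilinear heat
equations on arbitrary domains, \emph{J. Differential Equations} 186 (2002), 586--610.
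\bibitem{ZLY} H. Zhang, Y. Li and X. Yang, Threshold solutions for nonlocal reaction diffusion
equations, arXiv:2201.05049.
\bibitem{Zl} A. Zlato\v s, Sharp transition between extinction and propagation of reaction,
\emph{J. Amer. Math. Soc.} 19 (2006), 251--263.
\end{thebibliography}
\endgroup

\end{document}
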